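\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\hyp}{\mu_{\mathrm{hyp}}}
\newcommand{\shyp}{\mu_{\mathrm{shyp}}}
\newcommand{\can}{\mu_{\mathrm{can}}}
\newcommand{\ghyp}{g_{X,\mathrm{hyp}}}
\newcommand{\gcan}{g_{X,\mathrm{can}}}
\newcommand{\gh}{g_{\mathbb{H}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\title{Optimal bounds for the difference of the canonical and the hyperbolic Green's function on Riemann orbisurfaces of finite volume}
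\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
In 2014, A.~Aryasomayajula, extending work of J.~Jorgenson and J.~Kramer, bounded the difference of the canonical and the hyperbolic Green's function in towers of orbisurfaces, and showed that it is $O(1)$ for modular curves away from the cusps and elliptic fixed points. In this article, we bound the difference on every hyperbolic orbisurface of finite volume and positive genus, with an absolute constant. The bound is optimal simultaneously in the genus, the number of cusps, the systole, and the spectral gap. For all congruence subgroups, we show that the difference has order exactly $1/g$, and we give an asymptotic formula for it with a power saving.
\end{abstract}

\section*{Introduction}
\paragraph{Notation}
Let $\Gamma\subset\PSL(\R)$ be a Fuchsian group whose quotient $X=\Gamma\backslash\HH$ has finite volume $V$ and genus $g\geq1$. Let $\overline X$ be the compactification of $X$, and let $n\geq 0$ be the total number of its cusps and elliptic fixed points. With $\ell_X$ the least translation length of a hyperbolic element, and $\lambda_{X,1}$ the bottom of the non-zero spectrum, put
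\[
\ell=\min\{1,\ell_X\},\qquad \lambda=\min\{1/4,\lambda_{X,1}\}.
\]
We write $\gcan$ and $\ghyp$ for the Green's functions of the canonical metric $\can$ and of the rescaled hyperbolic metric $\shyp=\hyp/V$. For either metric $\mu$, the Green's function satisfies $d_zd_z^cg_\mu(z,w)+\delta_w=\mu$ and has $\mu$-mean zero. The Green's function of $\HH$ is $\gh(z,w)=\log\coth^2(d(z,w)/2)$, where $d$ is the hyperbolic distance.

For a cusp $p\in\partial\HH$ with scaling matrix $\sigma_p$, and for an elliptic fixed point $p\in\HH$ of order $m_p$, put respectively
\[
\vartheta_p(z)=e^{2\pi i\sigma_p^{-1}z},\quad y_p(z)=\mathrm{Im}(\sigma_p^{-1}z);\qquad
\vartheta_p(z)=\Big(\frac{z-p}{z-\overline p}\Big)^{m_p},\quad y_p(z)=\frac{m_p}{4\pi\cosh^2(d(z,p)/2)}.
\]
The height of $z\in X$ is $y_X(z)=\max\{1,\sup_py_p(z)\}$. For $0<\varepsilon<1$, let $Y_\varepsilon\subset X$ be the set where $|\vartheta_p(z)|\geq\varepsilon$ for all cusps $p$ and $d(z,p)\geq\varepsilon$ for all elliptic fixed points $p$. Implied constants are absolute unless a dependence is indicated.

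In \cite{jk}, J.~Jorgenson and J.~Kramer compared the two Green's functions on compact surfaces. In \cite{a}, A.~Aryasomayajula treated towers of covers of a fixed noncompact orbisurface $X_0$, as well as the modular curves $Y_0(N)$, $Y_1(N)$, $Y(N)$. His main estimate is
\begin{equation}\label{old}
\sup_{z,w\in Y_\varepsilon}\big|\gcan(z,w)-\ghyp(z,w)\big|=O_{X_0,\varepsilon}\Big(\frac ng\Big(1+\frac1{\lambda_{X,1}}\Big)\Big).
\end{equation}
For modular curves he concluded that this difference is $O_\varepsilon(1)$, and that $\gcan(z,w)$ differs by $O_{\varepsilon,\delta}(1)$ from a sum of terms $\gh(z,\gamma w)$ with $d(z,\gamma w)<\delta$. In the same setting, the spectral method of P.~Bruin \cite{bruin} bounds the left-hand side of \eqref{old} by $O_{X_0,\varepsilon}(\lambda^{-1}g^{-1/2})$.

\paragraph{Statement of main results}
Put
\[
\Phi(g,n,\ell,\lambda)=\frac1g\bigg(\frac1\ell+\frac1\lambda\log\Big(1+\min\{g,n+1\}\sqrt{\lambda/\ell}\,\Big)\bigg).
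\]

\begin{main}\label{A}
For every $X$ and all $z,w\in X$, we have
\begin{equation}\label{eqA}
\Big|\gcan(z,w)-\ghyp(z,w)-\frac{4\pi}{V}\log\big(y_X(z)y_X(w)\big)\Big|\ll\Phi(g,n,\ell,\lambda).
\end{equation}
\end{main}

For covers of $X_0$, the factor $n/\lambda$ in \eqref{old} may therefore be replaced by $\lambda^{-1}\log(1+(n+1)\sqrt\lambda)$. The dependence on $n$ becomes logarithmic, and for bounded $n$ the factor $\lambda^{-1}$ becomes $\lambda^{-1/2}$.

Every $X$ satisfies $\lambda\gg\ell/(g+n)^2$ (Remark \ref{range}). In this whole range, Theorem \ref{A} is best possible.

\begin{main}\label{B}
Let $g\geq1$ and $n\geq0$ be integers, and let $0<\ell\leq1$ and $\ell/(g+n)^2\leq\lambda\leq1/4$. There is a surface $X$ of genus $\asymp g$, with at most $n$ cusps, no elliptic fixed points, $\ell_X\gg\ell$, and $\lambda_{X,1}\gg\lambda$, on which the left-hand side of \eqref{eqA} is $\gg\Phi(g,n,\ell,\lambda)$ at some point $z=w$ with $y_X(z)=1$.
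\end{main}

For modular curves, Theorem \ref{A} gives $O_\varepsilon(\log(2+n)/g)$. Here we can remove the logarithm and determine the constant. Let $\Gamma\subset\PSL(\Z)$ be a congruence subgroup of level $N$, and let $\theta_0>0$ be the absolute constant of Lemma \ref{margulis}. We may take $\theta=\theta_0$ for every $\Gamma$, $\theta=1/2$ for $\Gamma_0(N)$, and $\theta=1$ for $\Gamma_1(N)$ and $\Gamma(N)$.

\begin{main}\label{C}
There is an absolute $\varepsilon_0>0$ such that, for every congruence subgroup of genus $g\geq1$, every $0<\varepsilon\leq\varepsilon_0$, and every $\eta>0$,
\begin{equation}\label{eqC1}
\sup_{z,w\in Y_\varepsilon}\big|\gcan(z,w)-\ghyp(z,w)\big|=\frac2g\log\Big(\frac{2\log(1/\varepsilon)}{1-\varepsilon^2}\Big)\big(1+O_\eta(N^{-\theta+\eta})\big).
\end{equation}
Moreover, for $2\leq\delta\leq2\theta\log N-4$,
\begin{equation}\label{eqC2}
\sup_{z,w\in Y_\varepsilon}\bigg|\gcan(z,w)-\sum_{\gamma\in\Gamma,\ d(z,\gamma w)\leq\delta}\gh(z,\gamma w)\bigg|=O_{\varepsilon,\eta}\big(e^{-(1/2-\eta)\delta}\big).
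\end{equation}
\end{main}

Formula \eqref{eqC1} comes from a pointwise formula on all of $X$ (Theorem \ref{pointwise}). It is uniform in $\varepsilon$, and with this uniformity the exponents $1/2$ and $1$ cannot be increased (Remark \ref{exponent}). We have not optimized $\theta_0$. For fixed $\delta$, the left-hand side of \eqref{eqC2} cannot tend to zero, because the sum jumps at $d(z,\gamma w)=\delta$. This is why we let $\delta$ grow.

\paragraph{Arithmetic significance}
The canonical Green's function gives the archimedean part of Arakelov's intersection pairing \cite{ar}, and bounds for it enter the computation of modular Galois representations \cite{ec}. Its value at the cusps $0,\infty$ of $X_0(N)$ was determined to first order by P.~Majumder and A.-M.~von Pippich \cite{mvp}. It was determined to second order by J.~Jorgenson, J.~Kramer, L.~Smajlovi\'c, and P.~Spilioti \cite{jkss2}, whose key estimate is $C_{\mathrm{hyp}}\ll_\eta gN^{-1/4+\eta}$ for the constant $C_{\mathrm{hyp}}=4g^2\iint\ghyp\,\can\,\can$. Theorem \ref{pointwise} compares the two Green's functions with error $o(1/g)$ on all of $Y_\varepsilon\times Y_\varepsilon$, continues into the cusps, and improves the exponent $1/4$ to $1/2$.

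\paragraph{Organization of the paper}
Section 1 collects the background, and section 2 expresses $\ghyp$ through its averages over disks. In section 3, we bound hyperbolic potentials. Theorems \ref{A} and \ref{B} are proved in section 4, and Theorem \ref{C} in section 5.

\section{Background material}
\paragraph{The Green operator}
Let $\Delta\geq0$ be the hyperbolic Laplacian, so that $dd^cu=-\Delta u\,\hyp/4\pi$. Identities involving $dd^c$ are identities of currents on $\overline X$. Norms and inner products refer to $\hyp$, and $\overline f=\int_Xf\shyp$. Put $c_p=1-1/m_p$, with $c_p=1$ at cusps. Then $V/2\pi=2g-2+\sum_pc_p$, so $V\asymp g+n$.

For bounded $f$, put $Gf(z)=\int_X\ghyp(z,w)f(w)\hyp(w)$. By the spectral theorem (see \cite{iw} and section 1 of \cite{a}),
\begin{equation}\label{G}
Gf=4\pi\int_0^\infty e^{-s\Delta}(f-\overline f)\,ds,\qquad dd^cGf=(\overline f-f)\hyp,\qquad 0\leq G\leq4\pi/\lambda.
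\end{equation}

\paragraph{Canonical metric}
At each point, $g\can$ is the maximum of $\frac i2\omega\wedge\overline\omega$ over the holomorphic $1$-forms $\omega$ on $\overline X$ of norm one. The mean value inequality on a disk of radius $1$ in $\HH$ therefore gives
\begin{equation}\label{berg0}
g\can(z)\ll\#\{\gamma\in\Gamma:d(z,\gamma z)\leq2\}\,\hyp(z).
\end{equation}
Put $\psi(z)=\int_X\ghyp(z,w)\can(w)$ and $\mathcal I=\int_X\psi\can\geq0$. Then $dd^c\psi=\shyp-\can$ and $\overline\psi=0$. Comparing $dd^c$ and the $\can$-mean of both sides, we have the standard relation
\begin{equation}\label{compare}
\ghyp(z,w)-\gcan(z,w)=\psi(z)+\psi(w)-\mathcal I.
\end{equation}

\paragraph{Key identity}
Put $R(z)=\lim_{w\to z}(\ghyp(z,w)-\gh(z,w))$. We use the identity of \cite{jk} and \cite{a} in the form
\begin{equation}\label{key}
dd^c(R-2g\psi)=\sum_{p}c_p(\shyp-\delta_p),
\end{equation}
where $p$ runs over the cusps and elliptic fixed points in $\overline X$. To verify it, let $\vartheta$ be a local coordinate on $\overline X$, and let $e^{\sigma}|d\vartheta|$ be the hyperbolic line element. By \eqref{compare}, we have $R=\log\|d\vartheta\|_{\mathrm{Ar}}^2+2\psi+2\sigma+\mathrm{const}$, where $\|\cdot\|_{\mathrm{Ar}}$ is the Arakelov metric. Its curvature is $-dd^c\log\|d\vartheta\|^2_{\mathrm{Ar}}=(2g-2)\can$ by \cite{ar}, and $dd^c(2\sigma)=\hyp/2\pi-\sum_pc_p\delta_p$. This gives \eqref{key}.

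\paragraph{Cyclic subgroups}
Let $C\subset\Gamma$ be a maximal cyclic subgroup. After removing the cone point, if any, $C\backslash\HH$ is a cylinder with metric $\tau(t)^2(dx^2+dt^2)$, where $x\in\R/\Z$ and
\[
\tau=\frac1t\quad(t>0),\qquad\tau=\frac a{\sinh at}\quad(t>0),\qquad\tau=\frac a{\sin at}\quad(0<t<\pi/a)
\]
in the parabolic, elliptic, and hyperbolic case. Here $a=2\pi/m_p$ in the second case, and $a$ is the translation length in the third. In the hyperbolic case, $t$ denotes from now on the distance $\min\{t,\pi/a-t\}$ to the nearer end. In all cases $\tau\leq\pi/2t$, some generator moves $z$ by at most $\tau$, and $\sinh(d(z,\gamma z)/2)\geq\tau/\pi$ for $\id\neq\gamma\in C$.

If $C$ is the stabilizer $\Gamma_p$ of a cusp or elliptic fixed point, we write $t=t_p$. Then $|\vartheta_p|=e^{-2\pi t}$, and $y_p$ equals $t$ or $(1-e^{-2at})/2a$, so $y_p\leq t$. Put $v=\log y_p$ in these two cases, and $v=-\log\tau$ in the hyperbolic case. Then $v''=-\tau^2$, that is,
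\begin{equation}\label{v}
dd^cv=-\hyp/4\pi,
\end{equation}
with no atom at $p$.

\paragraph{Tubes}
Fix a large absolute constant $T$, and call a hyperbolic $C$ \emph{short} if $a\leq\pi/(2T+8)$. Let $\mathcal C$ consist of the parabolic, elliptic, and short hyperbolic $C$, except those of order two whose fixed point lies on a short axis.

\begin{lem}\label{tubes}
The subsets $\{t>T\}$ of $\HH$, for $C\in\mathcal C$, are pairwise disjoint. The injectivity radius is $\gg1$ at points where $t\leq T+3$ for all $C\in\mathcal C$.
\end{lem}
\begin{proof}
By the Margulis lemma (see \cite[Ch.~11]{be}), the elements moving a point by at most $\pi/2T$ generate a cyclic or infinite dihedral group. Suppose that the sets attached to $C\neq C'$ meet. Then either one group has order two and its fixed point lies on the axis of the other, or both have order two. In the latter case their fixed points are at distance $O(e^{-\pi T})$, and so lie on a short axis. Both cases are excluded from $\mathcal C$.

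At the points in the second assertion, $\tau\gg1$ for all $C\in\mathcal C$ and all hyperbolic $C$ which are not short. These points are also at distance $\gg1$ from the short axes, and hence from the omitted fixed points.
\end{proof}

We call the images in $\overline X$ of the sets $\{t>T\}$ \emph{tubes}. A tube is a disk around a cusp or elliptic fixed point, a collar, or the quotient of a collar by a half turn. Each has area $\asymp1$. Its \emph{core} is the part $\{t\geq T+3\}$, and the cores contain all cusps and elliptic fixed points.

Let $K$ be the complement in $X$ of the parts $\{t>T+1\}$. Fix an absolute $r_0>0$ such that disks of radius $2r_0$ centered in $K$ are embedded and avoid the cores. Since $y_p\leq t_p$, we have $\log y_X=v+O(1)$ in the tubes of the first kind, and $\log y_X=O(1)$ elsewhere.

\section{Certain averaging results}
Let $r>0$. Let $k(z,w)$ be the indicator function of $d(z,w)\leq r$, divided by the area of a disk of radius $r$. With $*$ denoting convolution on $\HH$, put
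\[
b=k*k,\qquad q=\gh-\gh*b,\qquad\nu_z(w)=\sum_{\gamma\in\Gamma}k(z,\gamma w).
\]
Then $\nu_z$ is a probability density on $X$, and $\langle\nu_z,\nu_w\rangle=\sum_\gamma b(z,\gamma w)$.

\begin{lem}
The kernel $q$ is non-negative, is positive for $d<r$, and vanishes for $d\geq2r$. There are constants $0\leq\beta\ll1+r$ and $\beta'$, independent of $z$, $w$, and $f$, such that
\begin{align}
\ghyp(z,w)&=\sum_{\gamma\in\Gamma}q(z,\gamma w)+\langle G\nu_z,\nu_w\rangle-\beta/V,\label{av1}\\
R(z)+\beta'&=\sum_{\gamma\neq\id}q(z,\gamma z)+\langle G\nu_z,\nu_z\rangle,\label{av2}\\
Gf(z)&=\langle Gf,\nu_z\rangle+O\big((1+r)\|f\|_\infty\big).\label{av3}
\end{align}
\end{lem}
\begin{proof}
By the mean value property, $q_1=\gh-\gh*k$ is positive for $d<r$ and zero for $d\geq r$. Since $q_1\leq\gh$, its integral is $\ll1+r$. The assertions on $q$ follow from $q=q_1+q_1*k$. We put $\beta=\int_\HH q$.

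The compactly supported function $\sum_\gamma q(\cdot,\gamma w)$ has mean $\beta/V$ and Laplacian $4\pi(\delta_w-\sum_\gamma b(\cdot,\gamma w))$. Convolution with $k$ is self-adjoint and commutes with $G$, so we obtain \eqref{av1}. Letting $w\to z$ gives \eqref{av2}. Finally, \eqref{av3} follows from $u-k*u=q_1*\Delta u/4\pi$ with $u=Gf$.
\end{proof}

\begin{lem}\label{lens}
Let $r\geq1$. At distance $d$, both $b$ and $\gh*b$ are $\ll e^{-r-d/2}$. If $d\leq2r-2$, then $b\gg e^{-r-d/2}$.
\end{lem}
\begin{proof}
Consider two disks of radius $r$ whose centers are at distance $d$. Their intersection lies in the disk around the midpoint of radius $s$, where $\cosh s\cosh(d/2)=\cosh r$, and it contains the one of radius $r-d/2$. This proves the bounds for $b$. The positive function $h=1/\cosh(d/2)$ satisfies $\Delta h\geq h/4$. Hence $\gh*h\leq16\pi h$, which gives the bound for $\gh*b$.
\end{proof}

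\section{Bounds for hyperbolic potentials}
For $m\geq1$, put
\[
\Theta(m)=\frac1\lambda\log\big(1+m\sqrt{\lambda/\ell}\,\big).
\]
This quantity is at least $1$, decreases in $\ell$ and in $\lambda$, and satisfies $\Theta(cm)\leq c\,\Theta(m)$ for $c\geq1$. In this section, we show that it bounds the potential of any well-spread measure of mass $m$.

The mechanism is a decay of the heat kernel like $s^{-1/2}$. For graphs, this decay and the resulting square root of the spectral gap appear in \cite{op}. For closed surfaces, related estimates appear in \cite{wx} and \cite{gln}.

\begin{lem}\label{nash}
If $\|f\|_\infty\leq1$ and $\|f\|_1\leq1$, then every real $u\in H^1(X)$ satisfies
\[
\langle u,f-\overline f\rangle^2\ll\ell^{-1/2}\|u\|_2\|\nabla u\|_2.
\]
\end{lem}
\begin{proof}
We cover $X$ by cells $Q_i$ of two kinds. The first are the disks of radius $r_0$ around a maximal $r_0/4$-separated subset of $K$. The second are the tubes, each collar being cut into its two halves. The cells have area $\asymp1$ and bounded overlap. If $u_i$ is the mean of $u$ on $Q_i$, then $\sum_iu_i^2\ll\|u\|_2^2$, and
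\begin{equation}\label{poinc}
\int_{Q_i}|u-u_i|^2\hyp\ll\int_{Q_i}|\nabla u|^2\hyp.
\end{equation}
For disks, this is the Poincar\'e inequality. For the other cells, let $U(t)$ be the mean of $u$ over the circle at height $t$. Since $\tau\ll1/t$, Wirtinger's inequality for $u-U(t)$ and Hardy's inequality for $U(t)-U(T)$ give \eqref{poinc}, even with $U(T)$ in place of $u_i$.

Call two cells adjacent if they overlap in at least a suitable absolute area, or if they are the halves of one collar. The resulting graph is connected, because the disks of radius $r_0/2$ already cover $K$. The two values $U(T)$ on a collar differ by at most $(\pi/a)^{1/2}$ times the norm of $\nabla u$ on it. Hence adjacent cells satisfy
\[
(u_i-u_j)^2\ll\ell^{-1}\int_{Q_i\cup Q_j}|\nabla u|^2\hyp.
\]
Join two arbitrary cells by a simple path. Summing over its edges $i'j'$ and using the Cauchy--Schwarz inequality, we get
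\begin{equation}\label{path}
(u_i-u_j)^2\leq2\big|u_i|u_i|-u_j|u_j|\big|\leq2\sum|u_{i'}-u_{j'}|\big(|u_{i'}|+|u_{j'}|\big)\ll\ell^{-1/2}\|u\|_2\|\nabla u\|_2.
\end{equation}
By \eqref{poinc}, $u$ lies within $O(\|\nabla u\|_2)$ in $L^2$ of a function taking only the values $u_i$. The function $f-\overline f$ has mean zero, $L^1$-norm at most $2$, and $L^2$-norm at most $1$. Thus
\[
\langle u,f-\overline f\rangle^2\ll\ell^{-1/2}\|u\|_2\|\nabla u\|_2+\|\nabla u\|_2^2.
\]
This suffices if $\|\nabla u\|_2\leq\|u\|_2$. Otherwise the trivial bound $\|u\|_2^2$ suffices.
\end{proof}

\begin{rem}\label{range}
For an eigenfunction with eigenvalue $\lambda<1/4$, inequalities \eqref{poinc} and \eqref{path} give $1\ll V\sqrt{\lambda/\ell}+\lambda$. So $\lambda\gg\ell/(g+n)^2$ for every $X$. For closed surfaces, this follows from \cite{wx}.
\end{rem}

\begin{prop}\label{pot}
Let $\|f\|_\infty,\|h\|_\infty\leq1$, $\|f\|_1\leq m$, and $\|h\|_1\leq1$, where $m\geq1$. Then $|\langle Gf,h\rangle|\ll\Theta(m)$.
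\end{prop}
\begin{proof}
Put $f_0=f-\overline f$, $h_0=h-\overline h$, and $E(s)=\|e^{-s\Delta}h_0\|_2^2$. The function $u=e^{-2s\Delta}h_0$ satisfies $\langle u,h_0\rangle=E(s)$, $\|u\|_2^2\leq E(s)$, and $\|\nabla u\|_2^2\leq E(s)/s$. Lemma \ref{nash} therefore gives $E(s)\ll(\ell s)^{-1/2}$. The same applies to $f/m$, so
\[
|\langle e^{-s\Delta}f_0,h_0\rangle|\leq e^{-\lambda s/2}\|e^{-s\Delta/4}f_0\|_2\|e^{-s\Delta/4}h_0\|_2\ll m(\ell s)^{-1/2}e^{-\lambda s/2}.
\]
The left-hand side is also at most $\|f_0\|_\infty\|h_0\|_1\leq4$. By \eqref{G} and a change of variable,
\[
|\langle Gf,h\rangle|\ll\frac1\lambda\int_0^\infty\min\big\{1,m\sqrt{\lambda/\ell}\,s^{-1/2}e^{-s/2}\big\}\,ds\ll\Theta(m).\qedhere
\]
\end{proof}

We write $\osc_KU=\sup_KU-\inf_KU$. For $r=r_0$ and $z\in K$, the sum in \eqref{av2} vanishes and $\nu_z\ll1$. Hence
\begin{equation}\label{oscR}
\osc_KR\ll\Theta(1).
\end{equation}

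\begin{cor}\label{osc}
Let $\sigma\geq0$ be a measure on $\overline X$ of mass at most $m$, where $m\geq1$. Assume that $\sigma$ has density $O(1)$ with respect to $\hyp$ outside the cores, and mass $O(1)$ in each core. If $dd^cU=\sigma(\overline X)\shyp-\sigma$, then $\osc_KU\ll\Theta(m)$.
\end{cor}
\begin{proof}
For a tube $Z$, let $\sigma_Z$ be the restriction of $\sigma$ to its core, and let $s_Z$ be its mass. Let $P_Z\geq0$ solve $dd^cP_Z=-\sigma_Z$ in $Z$, with boundary values zero. On $T<t<T+3$, this function is harmonic, with circular means at most $4\pi s_Z(t-T)$. By Harnack's inequality, $P_Z$ and its gradient are $O(s_Z)$ on $T+1\leq t\leq T+2$.

Let $\chi(t)$ be a fixed cutoff, equal to $0$ for $t\leq T+1$ and to $1$ for $t\geq T+2$. Then $dd^c(\chi P_Z)=f_Z\hyp-\sigma_Z$, where $f_Z=O(s_Z)$ is supported in $Z$. Let $f$ be the sum of all $f_Z$ and of the density of $\sigma$ outside the cores. Then $\|f\|_\infty\ll1$ and $\|f\|_1\ll m$, and $U-\sum_Z\chi P_Z-Gf$ is constant by \eqref{G}. The functions $\chi P_Z$ vanish on $K$, so the claim follows from \eqref{av3} with $r=r_0$ and Proposition \ref{pot}.
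\end{proof}

\section{Bounds for the difference of the Green's functions}
\subsection{Upper bounds}
\begin{lem}\label{berg}
On the part $t\geq T+1$ of a tube, $g\can\ll e^{-4\pi t}dx\,dt$ in the parabolic and elliptic cases, and $g\can\ll(e^{-4\pi t}+a)\,dx\,dt$ in the hyperbolic case.
\end{lem}
\begin{proof}
A holomorphic form of norm one pulls back to a form of squared norm at most $2$ on the cylinder $T<t<T+M$, where we use the original coordinate $t$. Here $M=\infty$ or $M=\pi/a-2T\asymp1/a$. Expanding in the orthogonal functions $e^{2\pi ij(x+it)}$, we bound the density of $g\can$ by
\[
2\sum_je^{-4\pi jt}\Big/\int_T^{T+M}e^{-4\pi js}\,ds.
\]
If $M=\infty$, only $j\geq1$ occurs. Otherwise $j=0$ contributes $2/M$. The remaining terms decay exponentially away from the two ends, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{berg0} and Lemmas \ref{tubes} and \ref{berg}, Corollary \ref{osc} applies to $\sigma=g\can$, and gives $\osc_K(g\psi)\ll\Theta(g)$. It also applies to $\sigma=\sum_pc_p\delta_p$. With \eqref{key} and \eqref{oscR}, this gives $\osc_K(g\psi)\ll\Theta(n+1)$. Writing $\Phi=\Phi(g,n,\ell,\lambda)$, we conclude that $\psi=\psi_0+O(\Phi)$ on $K$, for some constant $\psi_0$.

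On the part $t>T+1$ of a tube, \eqref{v} gives
\begin{equation}\label{tubeeq}
dd^c\Big(\psi+\frac{4\pi}Vv\Big)=-\can.
\end{equation}
The function in parentheses has boundary values $\psi_0+O(\Phi)$. By Lemma \ref{berg}, the potential of $\can$ with boundary values zero is $O(1/g\ell)$. So the function is $\psi_0+O(\Phi)$ throughout, by the maximum principle. In the hyperbolic case $|v|\ll1+\log(1/\ell)$. Hence, on all of $X$,
\[
\psi=\psi_0-\frac{4\pi}V\log y_X+O(\Phi).
\]
The integral of $\log y_X$ over a tube is $O(1)$, and there are $O(V)$ tubes. Since $\overline\psi=0$, we get $\psi_0=O(\Phi)$. Then $0\leq\mathcal I\leq\sup\psi\ll\Phi$, and \eqref{compare} completes the proof.
\end{proof}

\begin{cor}
If $X$ is any finite cover of a fixed orbisurface $X_0$, and $\delta>0$, then the left-hand side of \eqref{eqC2} is $O_{X_0,\varepsilon,\delta}(\lambda^{-1/2})$.
\end{cor}
\begin{proof}
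Let the constants depend on $X_0,\varepsilon,\delta$. Then $\ell\gg1$ and $\Phi\ll\lambda^{-1/2}$. On $Y_\varepsilon$, the height is bounded and the injectivity radius is bounded below. Apply \eqref{av1} with $r=\delta/2$. The sum has boundedly many terms, and $\gh-q$, $\nu_z$, and $\nu_w$ are bounded. Now use Proposition \ref{pot} and Theorem \ref{A}.
\end{proof}

\subsection{Lower bounds}
We glue surfaces from pairs of pants whose cuffs have length at most $1$, cusps being allowed. By the collar lemma \cite{bu}, $\ell_X$ is the length of the shortest cuff. Let $u_P$ be the mean of $u$ on the pair of pants $P$. The thick parts of the pants vary in a compact family, so the argument for \eqref{poinc} gives the classical estimate (compare \cite{swy})
\begin{equation}\label{graph}
\sum_P\int_P|u-u_P|^2\hyp+\sum_{\text{cuffs}}a_{PP'}(u_P-u_{P'})^2\ll\|\nabla u\|_2^2,
\end{equation}
where $a_{PP'}$ is the length of a cuff between $P$ and $P'$. Thus a spectral gap of the weighted dual graph passes to $X$.

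A \emph{plain link} is a pair of pants with cuffs $(a,a,1)$ whose last cuff is closed by a fixed one-holed torus. A \emph{cusped link} has two cuffs of length $a$ and a cusp. We also use a family of cubic expander graphs of all sizes, up to a bounded factor. The second example below is modeled on the stretched expanders of \cite{op}.

\begin{proof}[Proof of Theorem \ref{B}]
Here $g,n,\ell,\lambda$ are the given parameters, and $g_X$, $n_X$ are the genus and the number of cusps of the surface constructed. Put $L=\lceil\sqrt{\ell/\lambda}\rceil\leq g+n$, $\ell'=\max\{\ell,\lambda\}$, and $m=\min\{g,n+1\}$. Then $\ell'/L^2\asymp\lambda$, and
\begin{equation}\label{target}
g\Phi\ll\frac1\ell+\frac{L^2}{\ell'}\log\Big(1+\frac mL\Big).
\end{equation}
For $\lambda>\ell$, this uses $\log(\lambda/\ell)\leq\lambda/\ell$. By \eqref{compare}, it suffices to find two points of height $1$ at which the values of $\psi$ differ by $\gg\Phi$. Let $A$ be a large absolute constant. The implied constants in the three examples do not depend on $A$.

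\medskip\noindent
\emph{First example: for $L\leq4g$, the function $g_X\psi$ varies by $\gg L/\ell$.}
Put $a=\ell/A$. Glue pants with cuffs $(1,1,1)$ along an expander with $\asymp Ag$ vertices, and choose a non-separating cuff. If $L=1$, change its length to $a$. If $L\geq2$, replace it by a chain of $2L$ plain links. Deleting an edge which is not a bridge at most halves the expansion. So \eqref{graph} gives $\lambda_{X,1}\gg1$ in the first case, and $\lambda_{X,1}\gg a/L^2$ in the second.

The surface is compact, so $2g_X\psi-R$ is constant. We use \eqref{av2} with $r=r_0$, together with
\[
\langle G\nu_z,\nu_z\rangle=4\pi\sup_u\langle u,\nu_z-\overline{\nu_z}\rangle^2/\|\nabla u\|_2^2.
\]
Let $z\in K$ lie in the expander part. By \eqref{graph}, $\langle u,\nu_z\rangle$ differs from the mean of $u$ over that part by $O(\|\nabla u\|_2)$, and the mean over the chain differs from it by $O(\sqrt{L/a}\,\|\nabla u\|_2)$. The chain has relative volume $O(1/A)$. Hence $R(z)+\beta'\ll1+A^{-2}L/a$.

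On the other hand, $R+\beta'\gg L/a$ somewhere. If $L=1$, this holds on the short geodesic, because of the sum in \eqref{av2}. If $L\geq2$, let $u$ vanish on the expander part, rise by $1$ across each of the first $L$ cores of the chain, and fall by $1$ across each of the last $L$. Then $\|\nabla u\|_2^2\ll La$, $\overline u\leq L/2$, and $u=L$ in the middle of the chain. This gives the claim there.

\medskip\noindent
\emph{Second example: for $L\leq4g$ and $m$ at least an absolute constant $m_0$, the function $g_X\psi$ varies by $\gg(L^2/\ell')\log(1+m/L)$.}
Put $a=\ell'$, $L'=\min\{L,\lfloor m/8\rfloor\}$, and $j=\lfloor L/L'\rfloor$. Let $J\geq1$ be the largest integer with $2^{J+2}L'\leq m$. Then
\begin{equation}\label{J}
JL'\asymp L\log(1+m/L)\geq\log(1+m),\qquad2^JL\ll g.
\end{equation}
A \emph{block} is a cusped link with $j$ plain links on each side, symmetric under the reflection exchanging its ends. A \emph{marked chain} consists of $L'$ blocks, each the mirror image of the preceding one.

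We claim that a positive harmonic function $\chi$ on a marked chain, with its cusps filled in, satisfies
\begin{equation}\label{chain}
\sum_{p\ \text{in the chain}}\chi(p)\gg|I|\,LL'/a,
\end{equation}
where $I$ is the flux of $\chi$ along the chain. The harmonic function on a block with boundary values $0$ and $1$ extends by reflection to a harmonic function $x$ on the chain, with $0\leq x\leq L'$. Its flux is $\kappa\ll a/j$, as a block contains $2j$ collars in series. By Green's formula, $h(s)=\int_{x=s}\chi\,{*dx}$ is affine with slope $I$. Since it is non-negative, $\sum_{i=1}^{L'}h(i-\frac12)\geq|I|L'^2/2$. The $i$-th cusped link, filled in, is an annulus of modulus $\gg1$. Its central circle is $\{x=i-\frac12\}$, and it passes through the cusp $p_i$. Harnack's inequality gives $\chi(p_i)\gg h(i-\frac12)/\kappa$, which proves \eqref{chain}.

Now take a rooted expander with $\asymp Ag/L$ vertices, and place pants with cuffs $(a,a,a)$ at its vertices. An edge has \emph{generation} $i$ if it joins vertices at distances $i$ and $i+1$ from the root. Replace the edges of generations $0,\dots,J-1$ by marked chains, and all other edges by chains of $L$ plain links. Then
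\[
g_X\asymp V\asymp Ag,\qquad n_X\leq3\cdot2^JL'\leq n,\qquad\ell_X=a.
\]
The dual graph has Cheeger constant $\gg1/L$, so $\lambda_{X,1}\gg a/L^2$. For this surface, $\Theta(M)\ll(L^2/a)\log(1+M/L)$.

Let $\Omega\subset\overline X$ be the union of the vertex pants at distance at most $J$ from the root and of the chains joining them. At short boundary cuffs, remove the adjacent part $\{t>T+1\}$, so that $\partial\Omega\subset K$. The area of $\Omega$ is $\ll2^JL\ll V/A$. Let $\chi$ be the Dirichlet Green's function of $\Omega$, with pole at a point of $K$ in the root. By the Poisson--Jensen formula,
\begin{equation}\label{PJ}
\Big|\int_\Omega\chi\,dd^cU\Big|\leq\osc_KU
\end{equation}
for the functions $U$ of Corollary \ref{osc}. Taking for $\sigma$ the restriction of $\hyp$ to $\Omega$, we get $\int_\Omega\chi\hyp\ll JL^2/a$. Therefore
\[
n_X\int_\Omega\chi\,\shyp\ll\frac{JLL'}{Aa}.
\]
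Each of the $J$ marked generations separates the pole from $\partial\Omega$, and so carries total flux $4\pi$. By \eqref{chain}, $\sum_p\chi(p)\gg JLL'/a$. Apply \eqref{PJ} to $U=R-2g_X\psi$, and use \eqref{key} and \eqref{oscR}. For $A$ large, we find
\[
JLL'/a\ll\osc_K(g_X\psi)+L/a.
\]
By \eqref{J}, the last term can be absorbed when $m\geq m_0$. The argument only uses the values of $\psi$ at the pole and on $\partial\Omega$, where the height is $1$.

By \eqref{target}, the first two examples prove the theorem for $L\leq4g$.

\medskip\noindent
\emph{Third example: $L>4g$.}
Now $n>3L/4$, and $\Phi\ll L/\ell$ by \eqref{target}. Put $a=\ell/A$. Form a chain from a one-holed torus, $g$ plain links, $\lfloor L/4\rfloor$ cusped links glued by successive reflection, and a pair of pants with two cusps. Then $g_X=g+1$, $n_X\leq n$, $V\asymp L$, and $\lambda_{X,1}\gg a/L^2$.

The filled cusped links form a cylinder $\R/\Z\times[0,M]$ with $M\gg L/a$. Its circle at height $t$ bounds a disk $D_t\subset\overline X$, which shrinks as $t$ grows. We have $\shyp(D_t)\gg1$ for $t\leq M/2$. If $E(t)$ is the squared norm on $D_t$ of a holomorphic form, the isoperimetric inequality for its primitive gives $4\pi E\leq-E'$. Hence $\can(D_t)\leq e^{-4\pi t}$. The circular mean of $\psi$ has derivative $-4\pi(\shyp-\can)(D_t)$. It therefore changes by $\gg L/a$ between the two boundary cuffs of the cylinder, where the height is $1$. This completes the proof.
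\end{proof}

\section{Asymptotics for families of modular curves}
In this section, $\Gamma\subset\PSL(\Z)$ is a congruence subgroup of level $N$. Then $\ell=1$ and $V\ll N^3$, and $\lambda\geq3/16$ by Selberg's theorem \cite{se}. We assume that $N$ exceeds an absolute constant, since section 4 covers Theorem \ref{C} for the finitely many other groups.

\subsection{Elements of small displacement}
The next lemma is a quantitative form of strong approximation. For prime levels, compare \cite{br}. We include a proof for all levels.

\begin{lem}\label{margulis}
There is an absolute $\theta_0>0$ such that, for every $z\in\HH$, the elements $\gamma\in\Gamma$ with $d(z,\gamma z)\leq2\theta_0\log N$ generate a cyclic or infinite dihedral group.
\end{lem}
\begin{proof}
Suppose that the elements with $d(z,\gamma z)\leq D$ generate a non-elementary group $\Lambda$, where $D\geq1$. We show that $\log N\ll D$. After conjugation, $z$ lies in the standard fundamental domain. Some generator does not fix $\infty$, so $\mathrm{Im}(z)\leq e^{D/2}$. Thus the generators have entries of size $e^{O(D)}$.

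The group $\Lambda\cap\Gamma(60)$ is free and non-abelian, and has Schreier generators of bounded word length. Two of them, say $\alpha,\beta\in\Gamma(60)\subset\SL(\Z)$, do not commute, and so freely generate a free group. Let $\xi_1,\xi_2$ be two fixed non-commuting words in the second derived subgroup of $\langle\alpha^{60},\beta^{60}\rangle$, and put $\xi_3=\xi_1\xi_2$. Since $\xi_1$ and $\xi_2$ have no common eigenvector, the three matrices $\xi_i-\xi_i^{-1}$ are linearly independent. They span a sublattice of $\mathfrak{sl}_2(\Z)$ of index $M=e^{O(D)}$.

Let $\mathcal G\subset\SL(\widehat\Z)$ be the closure of the preimage of $\Gamma$ in $\SL(\Z)$. Call a prime $p$ good if $p\geq7$ and $\mathcal G$ surjects onto $\SL(\mathbb F_p)$, and bad otherwise. We use two facts from \cite[Ch.~IV, \S3.4]{serre}, valid for $p\geq7$. The group $\PSL(\mathbb F_p)$ is not a subquotient of $\SL(\Z_{p'})$ for $p'\neq p$, and no proper closed subgroup of $\SL(\Z_p)$ surjects onto it. Together they show that $\mathcal G$ contains the factor $\SL(\Z_p)$ for each good $p$.

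Let $p$ be bad. By Dickson's classification, a proper subgroup of $\SL(\mathbb F_p)$, $p\geq7$, lies in a Borel subgroup or has projective image cyclic, dihedral, $A_4$, $S_4$, or $A_5$. In each case its $60$-th powers generate a metabelian group. Hence $\xi_i\equiv1$ modulo $p$, and also modulo $4$. In particular, $e=v_p(M)\geq1$. Moreover, $\xi_i-\xi_i^{-1}=2\sinh(\log\xi_i)$ lies in $\Z_p\log\xi_i$.

For $j\geq2e+1$ and $W\in\mathfrak{sl}_2(\Z_p)$, we can therefore write $p^jW=\sum_is_i\log\xi_i$ with $s_i\in p^{j-e}\Z_p$. Then
\[
\xi_1^{s_1}\xi_2^{s_2}\xi_3^{s_3}\equiv1+p^jW\pmod{p^{j+1}}.
\]
By successive approximation, the $p$-adic closure of $\langle\xi_1,\xi_2\rangle$ contains the principal congruence subgroup of level $p^{2e+1}$. These closures are pro-$p$ groups, so the closure at all bad primes together is their product. It follows that $N$ divides $M^3$.
\end{proof}

\begin{notn}
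Let $\theta$ be as in Theorem \ref{C}, and define $r$ by $e^r=N^\theta/2$. We write $O^*(B)$ for a quantity that is $O_\eta(N^\eta B)$ for every $\eta>0$.

For a cusp or elliptic fixed point $p\in\HH\cup\partial\HH$, with $\Gamma_p=\langle\gamma_p\rangle$, put $W_p=\{z:d(z,\gamma_pz)\leq2r\}$. On the boundary of $W_p$, both $t_p$ and $y_p$ are $\asymp e^{-r}$. The quotient $\Gamma_p\backslash W_p$ has area $A_p\asymp e^r$. Define
\[
F_p=\log\frac{1-|\vartheta_p|^2}{4\pi y_p},\qquad H(z)=\frac12\sum_{\substack{\gamma\ \text{hyperbolic}\\d(z,\gamma z)\leq2r}}\gh(z,\gamma z),\qquad F(z)=H(z)+\sum_{p:\,z\in W_p}F_p(z).
\]
\end{notn}

We have $0\leq-F_p\ll y_p$. The product expansion of $\sinh$ and the factorization of $1-x^{m_p}$ give, in the parabolic and the elliptic case respectively,
\begin{equation}\label{Fp}
\sum_{\id\neq\gamma\in\Gamma_p}\gh(z,\gamma z)=2F_p(z)+4\pi c_pt_p(z).
\end{equation}

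\begin{lem}\label{count}
The following estimates hold uniformly in $z\in\HH$.

\smallskip\noindent
(1) The point $z$ lies in $O^*(1)$ of the sets $W_p$.

\smallskip\noindent
(2) The sum of $e^{-d(z,\gamma z)/2}$ over the hyperbolic $\gamma$ with $d(z,\gamma z)\leq2r$ is $O^*(1)$.

\smallskip\noindent
(3) We have $\overline H=O^*(e^{-r})$.

\smallskip\noindent
(4) If $y_p(z)\geq1$ for a cusp $p$, then $F(z)=F_p(z)+O^*(e^{-r})$.
\end{lem}
\begin{proof}
We first reduce (4) to (1) and the bound $H(z)=O^*(e^{-r})$. For $p'\neq p$, the function $\log y_{p'}$ is $1$-Lipschitz. So the distinct points $\gamma_p^jp'$, $j\geq1$, satisfy $y_{\gamma_p^jp'}(z)\gg y_{p'}(z)/j^2$. Then (1) forces $y_{p'}(z)=O^*(e^{-r})$, and the terms $F_{p'}$ contribute $O^*(e^{-r})$ in total.

\medskip\noindent
\emph{Arbitrary $\Gamma$, with $\theta=\theta_0$.}
By Lemma \ref{margulis}, all elements involved lie in one cyclic or infinite dihedral group. Translation lengths exceed $1$, so (1), (2), and (4) follow.

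Each maximal hyperbolic cyclic subgroup, of translation length $a$, contributes to $H$ on the region $\sinh(a/2)\cosh s\leq\sinh r$, where $s$ is the distance to its axis. These regions are disjoint, and on each $H\ll e^{-a}\cosh^{-2}s$. The mean of this bound with respect to $\cosh s\,ds$ is $\ll e^{-r}$, which proves (3).

\medskip\noindent
\emph{The groups $\Gamma_1(N)$ and $\Gamma(N)$, with $\theta=1$.}
There are no elliptic elements. Hyperbolic elements have $|\tr\gamma|\geq N-2>2\cosh r$, so $H=0$. For $\Gamma_1(N)$, the cusp $p=-d/c$ has $y_p(z)=h\,\mathrm{Im}(z)/(N|cz+d|^2)$, where $h=\gcd(c,N)$. So $z\in W_p$ implies $|cz+d|^2/\mathrm{Im}(z)\ll h$. For this quadratic form, the lattice $h\Z\times\Z$ has covolume $h$, and hence has $O(1)$ such primitive vectors. Summing over the divisors $h$ of $N$ proves (1). For $\Gamma(N)$, the sets $W_p$ are smaller.

\medskip\noindent
\emph{The group $\Gamma_0(N)$, with $\theta=1/2$.}
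We use the geometry of numbers, as is common in the sup-norm problem \cite{ht}. Let $\|\cdot\|$ be the Frobenius norm after conjugating $z$ to $i$. The matrix $x_\gamma=\gamma-\gamma^{-1}$ determines $\gamma$ up to boundedly many choices, and $\|x_\gamma\|\ll e^{d(z,\gamma z)/2}$. It lies in the lattice of integral matrices of trace zero with lower left entry divisible by $N$, which has covolume $\asymp N$.

On this lattice, $\tr(xx')\equiv2x_{11}x'_{11}$ modulo $N$. So the Gram determinant of any two vectors under the trace form is divisible by $N$. If $\gamma$ and $\gamma'$ do not commute, then $x_\gamma,x_{\gamma'}$ span a plane on which this form is non-degenerate. Indeed, a degenerate plane is a Borel subalgebra, and elements of $\Gamma$ with a common boundary fixed point commute. The lattice points in this plane thus have covolume $\gg\sqrt N$. In particular,
\begin{equation}\label{repel}
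d(z,\gamma z)+d(z,\gamma'z)\geq2r-O(1)\qquad\text{if }\gamma\gamma'\neq\gamma'\gamma.
\end{equation}

Let $D\leq2r$. Either the elements with $d(z,\gamma z)\leq D$ lie in one cyclic group, or their matrices $x_\gamma$ span such a plane or the whole space. In the latter two cases, their number is
\[
\ll e^D/\sqrt N+e^{3D/2}/N\ll e^{D/2}.
\]
Summing over integers $D$ proves (2). If $y_p(z)\geq1$, then \eqref{repel} with $\gamma'=\gamma_p$, together with (2), gives $H(z)=O^*(e^{-r})$.

Let $p=a/c$ and $p'=a'/c'$ be distinct cusps, of widths $h$ and $h'$. Then $N$ divides $hc^2$ and $h'c'^2$, and hence $hh'(ac'-a'c)^2$. Therefore $y_py_{p'}\leq1/N$, and $z$ lies in at most one cuspidal $W_p$. (This disjointness also appears in \cite{jkss1}.) There are $O^*(1)$ orbits of elliptic fixed points. By \eqref{repel}, applied at such a point, each orbit is $(2r-O(1))$-separated. By the law of cosines, a disk of radius $r+O(1)$ contains $O(1)$ points of such a set. This proves (1).

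For (3), we write $\int_XH\hyp$ as an integral over $\PSL(\Z)\backslash\HH$. A hyperbolic $\gamma\in\PSL(\Z)$ is then weighted by its number of fixed points on $\mathbb P^1(\Z/N\Z)$. These are the zeros of a binary quadratic form of discriminant $D_\gamma=(\tr\gamma)^2-4$. Modulo a power of a prime $p$, there are $O(p^{v_p(D_\gamma)/2})$ zeros (apply \cite{hux} after removing the content). The weight is thus $O^*(|\tr\gamma|)=O^*(e^r)$. A conjugacy class of length $a\leq2r$ has orbital integral $O(ae^{-a})$, and these add up to $O(r)$ by the prime geodesic theorem \cite{iw}. Since $V\gg N\asymp e^{2r}$, we obtain (3).
\end{proof}

\subsection{The asymptotic formula}
\begin{thm}\label{pointwise}
We have $g\mathcal I=O^*(N^{-\theta})$. For all $z,w\in X$, we have
\[
\ghyp(z,w)-\gcan(z,w)=\frac{F(z)+F(w)}g+O^*\Big(\frac{1+\log(y_X(z)y_X(w))}{gN^\theta}\Big).
\]
\end{thm}
\begin{proof}
Let $t_0$ and $y_0$ be the values of $t_p$ and $y_p$ on $\partial W_p$. Put
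\[
l_p=4\pi(t_p-t_0)-\frac{4\pi}{A_p}\log\frac{y_p}{y_0}\quad\text{on }W_p,\qquad l_p=0\quad\text{elsewhere}.
\]
Since $v'(t_0)=\int_{t_0}^\infty\tau^2dt=A_p$, this function is $C^1$ across $\partial W_p$. The sums $l=\sum_pc_pl_p$ and $f=\sum_pc_pA_p^{-1}1_{W_p}$ descend to $X$, and $dd^cl=f\hyp-\sum_pc_p\delta_p$ by \eqref{v}. From \eqref{G} and \eqref{key}, we get
\begin{equation}\label{decomp}
2g\psi=R-l-Gf+\mathrm{const}.
\end{equation}
By Lemma \ref{count}(1), $\|f\|_\infty=O^*(e^{-r})$. As $\int_Xf\hyp\geq n/2$ and $n\geq1$, it follows that
\begin{equation}\label{nV}
n/V=O^*(e^{-r}),\qquad4\pi g/V=1+O^*(e^{-r}).
\end{equation}

First let $y_X(z)\leq\log N$. For a cusp $p$, we have $\sinh(d(z,\gamma_p^jz)/2)=|j|/2y_p$. With Lemma \ref{count}(1) and (2), this gives
\begin{equation}\label{Sigma}
\sum_{\gamma\in\Gamma,\ d(z,\gamma z)\leq2r}e^{-d(z,\gamma z)/2}=O^*(1).
\end{equation}
By Lemma \ref{lens}, $\|\nu_z\|_2^2=O^*(e^{-r})$. The same lemma, with \eqref{av2} and \eqref{G}, yields
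\[
R(z)+\beta'=\sum_{\gamma\neq\id,\ d(z,\gamma z)\leq2r}\gh(z,\gamma z)+O^*(e^{-r}).
\]
For each cusp with $z\in W_p$, adding the missing elements of $\Gamma_p$ changes the sum by $O(y_pe^{-r})$. Also, $l_p=4\pi t_p+O^*(e^{-r})$ whenever $z\in W_p$. So \eqref{Fp} gives
\[
R(z)-l(z)+\beta'=2F(z)+O^*(e^{-r}),
\]
the singularities at elliptic fixed points cancelling.

Next, $\|e^{-s\Delta}(\nu_z-\overline{\nu_z})\|_1\leq\min\{2,\sqrt V\|\nu_z\|_2e^{-\lambda s}\}$. The integral of this bound over $s>0$ is $O(\log N)$. By \eqref{G} and \eqref{av3}, we get $Gf(z)=O^*(e^{-r})$. Now \eqref{decomp} shows that, for a constant $\kappa$,
\begin{equation}\label{withkappa}
g\psi=F+\kappa+O^*\big(e^{-r}(1+\log y_X)\big)
\end{equation}
wherever $y_X\leq\log N$.

Consider a cuspidal region $y_p\geq\log N$. There $F=-\log(4\pi y_p)+O^*(e^{-r})$ by Lemma \ref{count}(4). By Lemma \ref{berg}, the potential of $g\can$ on this region, with boundary values zero, is $O(N^{-4\pi})$. Hence \eqref{tubeeq}, \eqref{nV}, and the maximum principle extend \eqref{withkappa} to all of $X$.

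The integral of $|F_p|$ over $\Gamma_p\backslash W_p$ is $O(r)$. By \eqref{nV} and Lemma \ref{count}(3), $\overline F=O^*(e^{-r})$. Since $\overline\psi=0$, we conclude that $\kappa=O^*(e^{-r})$.

It remains to bound $\mathcal I$. Where $y_X>1$, we have $\psi\leq0$, by \eqref{withkappa} and Lemma \ref{count}(4). Where $y_X=1$, we have $g\psi\leq H+O^*(e^{-r})$, and $\can=O^*(1)\shyp$ by \eqref{berg0}, \eqref{nV}, and \eqref{Sigma}. Integrating and using Lemma \ref{count}(3), we get $0\leq g\mathcal I\leq O^*(e^{-r})$. The theorem now follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\phi=\psi-\mathcal I/2$. The left-hand side of \eqref{eqC1} equals $2\sup_{Y_\varepsilon}|\phi|$.

Where $y_X=1$, apply Theorem \ref{pointwise} with $\theta=\theta_0$. The terms of $F$ come from a single cyclic or infinite dihedral group. So they consist either of one bounded term $F_p$, or of terms decaying geometrically along one axis. Hence $|g\phi|\leq C_0$ there, for an absolute $C_0$.

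At the other points of $Y_\varepsilon$, some cusp has $1\leq y_p\leq y_\varepsilon=\log(1/\varepsilon)/2\pi$. By Theorem \ref{pointwise} and Lemma \ref{count}(4),
\[
-g\phi=\log\frac{4\pi y_p}{1-e^{-4\pi y_p}}\cdot\big(1+O^*(N^{-\theta})\big).
\]
The logarithm increases with $y_p$, and at $y_p=y_\varepsilon$ it is the one in \eqref{eqC1}. Choose $\varepsilon_0$ so small that this value exceeds $C_0$ and that $y_\varepsilon\geq T+2$. The horocycle $y_p=y_\varepsilon$ then lies in $Y_\varepsilon$, by Lemma \ref{tubes}. This proves \eqref{eqC1}.

For \eqref{eqC2}, let the constants depend on $\varepsilon$ and $\eta$. For $z\in Y_\varepsilon$, we have
\[
\sum_{d(z,\gamma z)\leq\delta+2}e^{-d(z,\gamma z)/2}\ll e^{\eta\delta}.
\]
This follows from Lemma \ref{margulis} if $\delta+2\leq2\theta_0\log N$, and from \eqref{Sigma} otherwise, as $\delta+2\leq2r$. Let $\nu_z$ and $\nu'_z$ be the densities of section 2 for the radii $\delta/2$ and $\delta/2+1$. By Lemma \ref{lens}, both have squared norm $\ll e^{-(1/2-\eta)\delta}$.

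Apply \eqref{av1} with radius $\delta/2$. By both parts of Lemma \ref{lens}, replacing $q$ by $\gh$ in the terms with $d(z,\gamma w)\leq\delta$ costs $O(\langle\nu'_z,\nu'_w\rangle)$. The term $\langle G\nu_z,\nu_w\rangle$ is $O(\|\nu_z\|_2\|\nu_w\|_2)$. Both errors are $\ll e^{-(1/2-\eta)\delta}$. So are $\beta/V$ and $\gcan-\ghyp$, by \eqref{nV} and \eqref{eqC1}, because $\delta\leq2r$.
\end{proof}

\begin{rem}\label{exponent}
Fix $N$ and let $\varepsilon\to0$. By Theorem \ref{A}, the ratio of the left-hand side of \eqref{eqC1} to its main term tends to
\[
\frac{4\pi g}V=1-\frac{2\pi}V\Big(\sum_pc_p-2\Big).
\]
The deviation from $1$ is $\asymp N^{-1/2}$ for $\Gamma_0(N)$ when $N$ is the square of a large prime. It is $\asymp N^{-1}$ for $\Gamma_1(N)$ and $\Gamma(N)$ when $N$ is a large prime. So the exponents in \eqref{eqC1} are optimal for these three families.
\end{rem}

\end{document}
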